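\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Dual}{\mathcal D}
\newcommand{\av}{\frac1N\sum_{n=1}^N}

\begin{document}

\title[Almost everywhere density of polynomial orbits]{Almost everywhere density of polynomial orbits of nilpotent group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a nilpotent group $\Gamma$ act on a compact metric space $X$ so that every nontrivial element is minimal and weakly mixing. Let $g_1,\dots,g_k$ be distinct nontrivial polynomial sequences in $\Gamma$ with $g_i(0)=e$. Huang, Shao and Ye proved that the set $X_0$ of points $x$ for which $\{(g_1(n)x,\dots,g_k(n)x):n\in\Z\}$ is dense in $X^k$ is residual. We show that $X_0$ has full measure, for every such action and every invariant measure, if and only if all the $g_i$ are linear. For every other family there is an action in which $X_0$ is null for all invariant measures. Full measure holds for arbitrary polynomials when each nontrivial element is ergodic. For a single transformation we find exactly the ergodic systems for which it holds in all minimal weakly mixing models: those having only finitely many eigenvalues of prime order.
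\end{abstract}

\maketitle

\section{Introduction}

A property of the points of a minimal system can be typical in the sense of Baire category, or in the sense of the invariant measures. Topological hypotheses usually lead to conclusions of the first kind only. In this paper we study when topological weak mixing forces polynomial orbits of a nilpotent group action to be dense in the second sense as well.

\subsection{Main results}\
\medskip

Call a topological system $(X,\Gamma)$ \emph{admissible} if $X$ has more than one point, $\Gamma$ is nilpotent, and $(X,T)$ is minimal and weakly mixing for every $T\in\Gamma\setminus\{e\}$. Write $\mathcal P_0$ for the set of rational polynomials that map $\Z$ into $\Z$ and vanish at $0$. By a \emph{$\Gamma$-polynomial} we mean a sequence
\[
g(n)=T_1^{p_1(n)}\cdots T_d^{p_d(n)},\qquad T_j\in\Gamma,\quad p_j\in\mathcal P_0 .
\]
It is \emph{linear} if it is a homomorphism, that is, if $g(n)=T^n$ for some $T\in\Gamma$. A family $g_1,\dots,g_k$ is \emph{non-degenerate} if its members are distinct and none is identically $e$. For such a family put
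\[
X_0=\big\{x\in X:\ \{(g_1(n)x,\dots,g_k(n)x):n\in\Z\}\text{ is dense in }X^k\big\}.
\]
Huang, Shao and Ye \cite[Theorem 1.1]{HSY} proved that $X_0$ is a dense $G_\delta$ set whenever $(X,\Gamma)$ is admissible. We strengthen their theorem as follows.

\begin{thm}\label{main}
Let $(X,\Gamma)$ be admissible and let $g_1,\dots,g_k$ be a non-degenerate family of $\Gamma$-polynomials.
\begin{enumerate}
\item If $B\subset\Z$ has positive upper Banach density, then $\{(g_1(n)x,\dots,g_k(n)x):n\in B\}$ is dense in $X^k$ for all $x$ in a dense $G_\delta$ set.
\item If all the $g_i$ are linear, then $\mu(X_0)=1$ for every invariant probability measure $\mu$.
\item For arbitrary $g_i$, we have $\mu(X_0)=1$ for every invariant probability measure $\mu$ with respect to which each $T\neq e$ is ergodic.
\end{enumerate}
\end{thm}

No mixing property of $\mu$ is assumed, and in (2) the elements of $\Gamma$ need not even be ergodic. One would like to have (2) for all polynomials. This is false for every nonlinear polynomial.

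\begin{thm}\label{converse}
Let $\Gamma$ be finitely generated. Every admissible system $(W,\Gamma)$ has an admissible extension $(X,\Gamma)$ such that
\[
\mu\{x\in X:\ \{g(n)x:n\in\Z\}\text{ is dense in }X\}=0
\]
for every nonlinear $\Gamma$-polynomial $g$ and every invariant probability measure $\mu$ on $X$.
\end{thm}

Every finitely generated torsion-free nilpotent group has admissible actions (Remark \ref{exist}), so we obtain a dichotomy.

\begin{cor}
Let $g_1,\dots,g_k$ be a non-degenerate family in a finitely generated torsion-free nilpotent group $\Gamma$. If all the $g_i$ are linear, then $X_0$ has full measure for all invariant measures in all admissible $\Gamma$-systems. Otherwise there is an admissible $\Gamma$-system in which $X_0$ is null for all invariant measures.
\end{cor}

For one transformation we can also say exactly which measures are responsible for the failure. A \emph{model} of a measure preserving system is a topological system with an invariant measure that is isomorphic to it.

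\begin{thm}\label{one}
For an aperiodic ergodic invertible system on a standard probability space, the following are equivalent.
\begin{enumerate}
\item The number $e^{2\pi i/p}$ is an eigenvalue for only finitely many primes $p$.
\item In every minimal weakly mixing model $(X,\mu,T)$, and for all distinct nonzero $p_1,\dots,p_k\in\mathcal P_0$, the set $\{(T^{p_1(n)}x,\dots,T^{p_k(n)}x):n\in\Z\}$ is dense in $X^k$ for $\mu$-a.e.\ $x$.
\item In every minimal weakly mixing model $(X,\mu,T)$, the set $\{T^{n^2}x:n\in\Z\}$ is dense in $X$ for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{thm}

\subsection{Earlier work and multiple ergodic averages}\
\medskip

The case $(T^n,T^{2n},\dots,T^{kn})$ of the theorem of Huang, Shao and Ye is due to Glasner \cite{G94}. Later work treats generalized polynomials \cite{ZZ}, replaces weak mixing by saturation over pro-nilfactors \cite{GHSWY,Qiu,GKLMRR}, and gives criteria for the joint transitivity of commuting maps \cite{DKS,G26,Al}. These results concern residual sets of points, or return times between open sets.

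Statements for almost every point were known when the measure itself is weakly mixing. They follow from the mean ergodic theorems of Bergelson and Leibman \cite{B87,BL96,L98}, and Kwietniak, Li, Oprocha and Ye \cite{KLOY} proved such an analogue of Glasner's theorem. A minimal weakly mixing system need not carry a weakly mixing measure, since by Lehrer \cite{Leh} every aperiodic ergodic system has a strictly ergodic topologically mixing model.

In the negative direction, Pavlov \cite{Pav} built totally minimal mixing systems with an exceptional point for a given sparse sequence of times. His systems are totally uniquely ergodic, so by Theorem \ref{main}(3) their exceptional sets for polynomial times are null. Theorem \ref{converse} produces exceptional sets of full measure. Exceptional points also occur in the linear case, already for two commuting horocycle maps \cite[Section 5]{G26}. Thus ``almost every'' cannot be replaced by ``every'' in Theorem \ref{main}(2).

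It is conjectured in \cite{HSY} that polynomial multiple ergodic averages of weakly mixing nilpotent measure preserving actions converge almost everywhere. We do not prove any pointwise convergence. Under purely topological mixing hypotheses, however, Theorem \ref{upper} below shows that these averages almost surely do not tend to zero on open sets, in all cases where $\mu(X_0)=1$.

\subsection{Strategy of the proofs and further results}\
\medskip

Parts (1) and (2) of Theorem \ref{main} come from the following statement.

\begin{thm}\label{strong}
Let $(X,\Gamma)$ and $g_1,\dots,g_k$ be as in Theorem \ref{main}, and let $U,V_1,\dots,V_k$ be non-empty open sets.
\begin{enumerate}
\item The set $\{n\in\Z:U\cap\bigcap_i g_i(n)^{-1}V_i\ne\emptyset\}$ has Banach density one.
\item If the $g_i$ are linear, $\mu$ is an invariant probability measure and $A$ is a Borel set with $\mu(A)>0$, then $\mu\big(A\cap\bigcap_i g_i(n)^{-1}V_i\big)>0$ for some $n$.
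\end{enumerate}
\end{thm}

The set in (1) was shown to be syndetic in \cite[Theorem 1.3]{HSY}. The proof uses the PET-induction of Bergelson \cite{B87} and Leibman \cite{L94}, and the device from \cite{HSY} of removing an open set by covering $X$ with finitely many of its translates. The new point is that the set $A$ is never removed. When the family is linear, the induction can be arranged so that $A$ is only intersected with fixed translates of itself.

Part (3) of Theorem \ref{main} needs another argument. For non-abelian groups, the ergodicity of all nontrivial elements implies weak mixing. For abelian groups we show that a certain limit of multiple averages is uniformly close to a continuous function on a nilfactor, and we then use disjointness. The continuity of such dual functions is in the spirit of \cite{HKM}.

Theorem \ref{converse} rests on the sparseness of polynomial values modulo products of many primes. We copy all patterns into a sparse set of locations, a familiar way of obtaining minimality for $\Z$-actions (compare \cite{HY05,Pav}). Here it must be done along every element of $\Gamma$, and with control of all invariant measures.

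Leibman's multiple recurrence theorem then gives the following addition.

\begin{thm}\label{upper}
In each case where Theorem \ref{main} or Theorem \ref{one} gives $\mu(X_0)=1$, for $\mu$-a.e.\ $x$ and all non-empty open sets $V_1,\dots,V_k$,
\[
\limsup_{N\to\infty}\av\prod_{i=1}^k1_{V_i}(g_i(n)x)>0 .
\]
\end{thm}

One case is left open. For groups other than $\Z$ and nonlinear families, we do not know whether ergodicity in Theorem \ref{main}(3) can be weakened to the condition that $T$ and $T^q$ have the same invariant sets for all $T\in\Gamma$ and $q\geq1$.

\subsection{Organization of the paper}

Section \ref{pre} collects the results that we quote. Section \ref{pet} sets up the induction, and Section \ref{outline} illustrates the two main mechanisms by examples. The positive results are proved in Section \ref{positive}, and Theorems \ref{converse} and \ref{one} in Section \ref{negative}.

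\section{Preliminary}\label{pre}

\subsection{Topological systems}\
\medskip

Spaces are compact and metrizable, and invariant measures are Borel probability measures. In an admissible system the action is free, $\Gamma$ is torsion-free, $X$ has no isolated points, and every invariant measure has full support. A minimal weakly mixing $\Z$-system with more than one point is admissible. A finite family of $\Gamma$-polynomials involves only finitely many elements, so \emph{from now on $\Gamma$ is finitely generated and nontrivial}.

We use two classical facts. A minimal homeomorphism is weakly mixing if and only if it has no non-constant continuous eigenfunction (see \cite{GW}). A weakly mixing system is disjoint from every minimal distal system \cite{F67}.

If $V_1,\dots,V_k$ run through the non-empty members of a countable base, then
\begin{equation}\label{gdelta}
X_0=\bigcap_{V_1,\dots,V_k}\ \bigcup_{n\in\Z}\ \bigcap_{i=1}^k g_i(n)^{-1}V_i .
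\end{equation}
So to prove $\mu(X_0)=1$ it suffices to show that each union in \eqref{gdelta} meets every Borel set of positive measure.

\subsection{Subsets of integers}\
\medskip

A set $B\subset\Z$ has positive upper Banach density exactly when $\mathfrak m(B)>0$ for some invariant mean $\mathfrak m$ on $\Z$. A set has Banach density one exactly when it meets every such $B$. A set is \emph{thickly syndetic} if, for each $L$, the intervals of length $L$ that it contains occur with bounded gaps. Finite intersections of thickly syndetic sets are thickly syndetic, and a thickly syndetic set meets every syndetic set in an infinite set.

\begin{lem}[{\cite[Theorem 4.7]{HY02}}]\label{hy}
If $(X,T)$ is minimal and weakly mixing, then $N_T(U,V)=\{n:U\cap T^{-n}V\neq\emptyset\}$ is thickly syndetic for all non-empty open sets $U,V$.
\end{lem}

We also need Poincar\'e recurrence in the following form. If $T$ preserves a finitely additive probability $\mu$ and $\mu(A)>0$, then $\{h:\mu(A\cap T^{-h}A)>0\}$ is syndetic.

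\subsection{Results from ergodic theory}\
\medskip

The next theorem is due to Host and Kra \cite{HK1,HK2} and Leibman \cite{L05a} under the first hypothesis. Under the second it is due to Johnson \cite[Theorem 2.7 and Proposition 2.10]{J}, building on \cite{FK}.

\begin{thm}\label{char}
Let $\Gamma=\Z^d$ act on a standard probability space, preserving the measure. Assume that either $d=1$ and the action is ergodic, or every $T\ne e$ is ergodic. Let $u_1,\dots,u_k$ be a non-degenerate family. There is a factor $\mathcal Z$, an inverse limit of actions by translations on nilmanifolds, with the following property. For bounded $F_i$, the averages $\av\prod_iF_i\circ u_i(n)$ converge in $L^2$, and the limit is unchanged when each $F_i$ is replaced by $\mathbb E(F_i\mid\mathcal Z)$.
\end{thm}

\begin{thm}[{\cite[Theorem B]{L05b}}]\label{equi}
Let $Y=G/\Lambda$ be a nilmanifold, $y\in Y$, and $g:\Z^2\to G$ a polynomial map. There are a connected closed subgroup $H\subset G$ and closed orbits $Hy_1,\dots,Hy_q$ such that, along every F{\o}lner sequence of $\Z^2$, the points $g(v)y$ equidistribute with respect to $\frac1q\sum_s\lambda_s$. Here $\lambda_s$ is the $H$-invariant probability measure on $Hy_s$.
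\end{thm}

\begin{thm}[\cite{L98}]\label{rec}
If a nilpotent group $\Gamma$ preserves a probability measure $\mu$, if $g_1,\dots,g_k$ are $\Gamma$-polynomials and $\mu(A)>0$, then
$\liminf_N\av\mu\big(A\cap\bigcap_ig_i(n)^{-1}A\big)>0$.
\end{thm}

\section{Nilpotent groups and PET-induction}\label{pet}

This section contains a form of Leibman's induction \cite{L94} in which no member of the family is singled out in advance.

\subsection{Polynomial matrices}\
\medskip

We regard $\Gamma$ as a group of upper unitriangular $m\times m$ integer matrices; see \cite[\S17]{KM}. Fix $D\in\N$. Let $\G$ be the set of maps $g:\Z\to\Gamma$ with $g(0)=e$ whose $(a,b)$ entry is a rational polynomial of degree at most $D(b-a)$, for all $a<b$. It is a group under pointwise multiplication, and it is preserved by conjugation by elements of $\Gamma$. For large $D$ it contains any given finite family of $\Gamma$-polynomials. Define
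\[
(\sigma_hg)(n)=g(h)^{-1}g(n+h).
\]
The maps $\sigma_h$ form an action of $\Z$ on the set $\G$, and they fix the linear elements.

\begin{lem}\label{distinct}
If $u\in\G$ is not linear and $v\in\G$, then $\sigma_hu=v$ for only finitely many $h$.
\end{lem}

\begin{proof}
The entries of $\sigma_hu(n)$ are polynomials in $h$. If the equality holds for infinitely many $h$, then it holds for all $h$. Taking $h=0$ gives $v=u$, and so $u(n+h)=u(h)u(n)$ for all $n,h$.
\end{proof}

\subsection{A distance on $\G$}\
\medskip

List the triples $(a,b,t)$ with $a<b$ and $1\le t\le D(b-a)$ by increasing $b-a$, then by increasing $a$, then by decreasing $t$. Let $r$ be their number. Let $\G_l$ consist of the $g\in\G$ such that the coefficient of $n^t$ in $g_{ab}$ vanishes for each of the first $r-l$ triples.

On unitriangular matrices whose first $s-1$ superdiagonals vanish, the $s$-th superdiagonal is additive and is unchanged by unitriangular conjugation. Hence $\{e\}=\G_0\subset\dots\subset\G_r=\G$ are subgroups, and
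\[
d(g,g')=\min\{l:g{g'}^{-1}\in\G_l\}
\]
is a right-invariant ultrametric.

\begin{lem}\label{close}
If $u\in\G\setminus\{e\}$, $h\in\Z$ and $\delta\in\Gamma$, then $d\big(\delta^{-1}(\sigma_hu)\delta,u\big)<d(u,e)$.
\end{lem}

\begin{proof}
Let $(a,b,t)$ be the first triple at which $u$ has a nonzero coefficient. The superdiagonals of $\delta^{-1}(\sigma_hu)\delta u^{-1}$ below the $(b-a)$-th vanish. Its entries on the $(b-a)$-th are $u_{a'b'}(n+h)-u_{a'b'}(h)-u_{a'b'}(n)$. They vanish for $a'<a$, and have degree less than $t$ for $a'=a$.
\end{proof}

\subsection{Weights and PET-induction}\
\medskip

Let $\A\subset\G$ be finite and let $f\in\A$. Let $a_l$ be the number of cosets $\G_{l-1}g$ with $g\in\A$ and $d(g,f)=l$, and put $w(\A,f)=(a_r,\dots,a_1)$. These vectors are well ordered lexicographically. The \emph{weight} of $\A$ is $w(\A)=\min_{f\in\A}w(\A,f)$, and an $f$ attaining the minimum is a \emph{pivot}.

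Given a pivot $f$, a finite set $\A'\subset\G$ is a \emph{reduction} of $\A$ if for every $g'\in\A'$ there is $g\in\A\setminus\{f\}$ with $d(g',g)<d(g,f)$.

\begin{lem}\label{weight}
A non-empty reduction $\A'$ of $\A$ satisfies $w(\A')<w(\A)$.
\end{lem}

\begin{proof}
If $g'$ and $g$ are as in the definition and $l=d(g,f)$, then $d(g',f)=l$ and $\G_{l-1}g'=\G_{l-1}g$. Choose $f'\in\A'$ with $l=d(f',f)$ as small as possible, and write $w(\A',f')=(a'_r,\dots,a'_1)$. For $l'>l$, the elements at distance $l'$ from $f'$ are those at distance $l'$ from $f$. Thus $a'_{l'}\le a_{l'}$. An element of $\A'$ at distance $l$ from $f'$ is at distance exactly $l$ from $f$, by the choice of $f'$. It lies outside the coset $\G_{l-1}f'$, which is counted in $a_l$. Thus $a'_l<a_l$.
\end{proof}

By Lemma \ref{close} and right invariance, any finite set of elements of the form
\begin{equation}\label{copies}
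\delta^{-1}\sigma_h(gf^{-1})\,\delta\cdot f,\qquad g\in\A\setminus\{f\},\ h\in\Z,\ \delta\in\Gamma,
\end{equation}
is a reduction of $\A$.

\section{Outline of the proofs in two examples}\label{outline}

This section is for orientation and is not used later.

\subsection{Example: two commuting elements}

Let $R\neq T$ be commuting nontrivial elements, let $\mu(A)>0$, and write $X=\bigcup_{j=0}^\ell T^{-j}V_2$. By Poincar\'e recurrence for $T$ and Lemma \ref{hy} for $RT^{-1}$, we can choose $h_0=0,h_1,\dots,h_\ell$ in turn so that
\[
A'=\bigcap_jT^{h_j-j}A\ \text{ has positive measure},\qquad V'=\bigcap_j(R^{h_j}T^{j-h_j})^{-1}V_1\neq\emptyset .
\]
As $R$ is minimal, there are $x\in A'$ and $n$ with $R^nx\in V'$. Pick $j$ with $T^{j+n}x\in V_2$. Then $y=T^{j-h_j}x$ lies in $A$, and $R^{n+h_j}y\in V_1$, $T^{n+h_j}y\in V_2$.

\subsection{Example: the squares}

If $q$ is a product of $t$ distinct odd primes, the squares occupy at most $(2/3)^tq$ residue classes modulo $q$. So for any lengths $L_j$ one can choose moduli $q_j$ such that
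\[
E=\bigcup_j\big([0,L_j]+c_j+q_j\Z\big)
\]
has the following property for suitable $c_j$: most integers $a$ satisfy $a+n^2\notin E$ for all $n$. On the other hand, $E$ contains arbitrarily long intervals with bounded gaps. This leaves room for a minimal weakly mixing orbit that visits a given open set only at times in $E$.

\section{Proof of Theorems \ref{main}, \ref{strong} and \ref{upper}}\label{positive}

\subsection{Proof of Theorem \ref{strong}}\
\medskip

We prove two assertions about a finite set $\A\subset\G$ and non-empty open sets $V_g$, $g\in\A$.
\begin{enumerate}
\item[(I)] If $\mathfrak m$ is an invariant mean and $\mathfrak m(B)>0$, then $\bigcap_{g\in\A}g(n)^{-1}V_g\neq\emptyset$ for some $n\in B$.
\item[(II)] If $\A$ consists of nontrivial linear elements, $\mu$ is invariant and $\mu(A)>0$, then $\mu\big(A\cap\bigcap_{g\in\A}g(n)^{-1}V_g\big)>0$ for some $n$.
\end{enumerate}
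Theorem \ref{strong} consists of (I) for $\{e,g_1,\dots,g_k\}$ and (II) for $\{g_1,\dots,g_k\}$. Both assertions are trivial for $\A=\emptyset$, and we argue by induction on the weight.

Let $f$ be a pivot of $\A$. For $g\in\A\setminus\{f\}$ put $u_g=gf^{-1}$. In case (I) let $T\neq e$ be central in $\Gamma$, and in case (II) let $T=f(1)$.

In both cases $T$ commutes with every $u_g$ that is linear. Indeed, in case (II) write $g(n)=R^n$. Then $u_g(2)=u_g(1)^2$ reads $R^2T^{-2}=RT^{-1}RT^{-1}$, so $R$ and $T$ commute.

By minimality $X=\bigcup_{j=0}^\ell T^{-j}V_f$ for some $\ell$. Given integers $h_0,\dots,h_\ell$, define for $g\neq f$
\begin{gather*}
g^{[j]}=T^{-j}(\sigma_{h_j}u_g)T^j\cdot f,\qquad V_{g,j}=\big(u_g(h_j)T^j\big)^{-1}V_g,\\
\gamma_j(n)=f(n+h_j)^{-1}T^jf(n).
\end{gather*}
Direct multiplication gives
\begin{equation}\label{ident}
f(n+h_j)\gamma_j(n)=T^jf(n),\qquad g(n+h_j)\gamma_j(n)=u_g(h_j)T^j\,g^{[j]}(n).
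\end{equation}
If $u_g$ is linear, then $g^{[j]}=g$ for all $j$. For a fixed $j$, the map $g\mapsto g^{[j]}$ is injective. In case (II), $\gamma_j(n)=T^{j-h_j}=:\gamma_j$ does not depend on $n$. Then \eqref{ident} and $g^{[j]}(0)=e$ give $g^{[j]}=\gamma_j^{-1}g\gamma_j$, which is again linear and nontrivial.

Put $h_0=0$, and choose $h_1,\dots,h_\ell$ in turn so that the following hold for each $j$.
\begin{enumerate}
\item[(a)] If $u_g$ is linear, then $\bigcap_{i\le j}V_{g,i}\ne\emptyset$.
\item[(b)] If $u_g$ is not linear, then $g^{[j]}\neq\tilde g^{[i]}$ for all $i<j$ and all $\tilde g\in\A\setminus\{f\}$.
\item[(c)] In case (I), $B_j=\bigcap_{i\le j}(B-h_i)$ has positive mean. In case (II), $A_j=\bigcap_{i\le j}\gamma_i^{-1}A$ has positive measure.
\end{enumerate}
This is possible. Condition (a) asks that $h_j$ lie in $N_{u_g(1)}\big(T^j\bigcap_{i<j}V_{g,i},V_g\big)$ for finitely many $g$, and these sets have a thickly syndetic intersection by Lemma \ref{hy}. Condition (b) excludes finitely many values, by Lemma \ref{distinct}. Since $B_{j-1}\subset B$ and $A_{j-1}\subset A$, condition (c) holds for a syndetic set of $h_j$ by Poincar\'e recurrence.

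Let $\A'=\{g^{[j]}:g\neq f,\ 0\le j\le\ell\}$. It is a reduction of $\A$ by \eqref{copies}. To each element of $\A'$ attach the intersection of the sets $V_{g,j}$ over all pairs $(g,j)$ that produce it. By (a) and (b), this intersection is non-empty.

Apply the induction hypothesis to $\A'$, with $B_\ell$ or $A_\ell$. In case (I) we get $n\in B_\ell$ and a point $x$, and in case (II) we get $n$ and a set of $x\in A_\ell$ of positive measure, such that
\[
g^{[j]}(n)x\in V_{g,j}\quad\text{for all }g\neq f\text{ and all }j .
\]
For such an $x$ choose $j$ with $T^jf(n)x\in V_f$. By \eqref{ident},
\[
\gamma_j(n)x\in\bigcap_{g\in\A}g(n+h_j)^{-1}V_g .
\]
In case (I) we have $n+h_j\in B$. In case (II) we have $\gamma_jx\in A$, and the same $j$ serves for a set of $x$ of positive measure. The induction is complete. \qed

\medskip
Parts (1) and (2) of Theorem \ref{main} follow. For (2) use \eqref{gdelta}. For (1) use the same formula with $n$ restricted to $B$, together with Baire's theorem.

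\subsection{Proof of Theorem \ref{main}(3) for non-abelian groups}

\begin{lem}\label{auto}
Suppose that $\Gamma$ is not abelian and that every $T\ne e$ is ergodic for $\mu$. Then every $T\neq e$ is weakly mixing for $\mu$.
\end{lem}

\begin{proof}
The last nontrivial term of the lower central series contains a central commutator $z\neq e$. An eigenspace of $z$ is one-dimensional and $\Gamma$-invariant. So $\Gamma$ acts on it by a character, and $z$ acts on it trivially. Thus every eigenfunction of $z$ is constant. An eigenspace of any $T\neq e$ is one-dimensional and $z$-invariant, so it consists of eigenfunctions of $z$.
\end{proof}

\begin{rem}\label{exist}
Bernshteyn and Frisch \cite{BF} proved that every countably infinite group has a free subshift on which each member of a given countable family of infinite subgroups acts minimally. Apply this to the nontrivial cyclic subgroups of the product of a torsion-free $\Gamma$ with the integer Heisenberg group. The proof of Lemma \ref{auto}, with continuous eigenfunctions, shows that all nontrivial elements are then weakly mixing. So $\Gamma$ has an admissible action.
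\end{rem}

The next lemma is the weakly mixing PET theorem (compare \cite{B87,BL96,L98}). We include the short proof.

\begin{lem}\label{wm}
Suppose that every $T\ne e$ is weakly mixing for $\mu$. For a finite set $\A\subset\G$ and bounded real functions $F_g$,
\[
\lim_{N\to\infty}\av\int\prod_{g\in\A}F_g\circ g(n)\,d\mu=\prod_{g\in\A}\int F_g\,d\mu .
\]
\end{lem}

\begin{proof}
We use induction on the weight. Take $f$ and $u_g$ as above, and set
\[
v_n=\prod_{g\ne f}F_g\circ u_g(n),\qquad c=\prod_{g\neq f}\int F_g\,d\mu.
\]
The $n$-th integral in the statement equals $\int F_fv_n\,d\mu$. It therefore suffices to show that $\av v_n\to c$ in $L^2$.

The set $\A\setminus\{f\}$ is a reduction, so $\av\int v_n\,d\mu\to c$. After composition with $f(n)$, the product $v_{n+h}v_n$ involves the reduction formed by the elements $g$ and $(\sigma_hu_g)f$, $g\neq f$. By Lemma \ref{distinct}, for all but finitely many $h$ the only coincidences among them are $(\sigma_hu_g)f=g$ for linear $u_g$. For these $h$,
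\[
\av\langle v_{n+h}-c,v_n-c\rangle\longrightarrow\prod_{u_g\text{ linear}}\langle F_g,F_g\circ u_g(h)\rangle\prod_{u_g\text{ nonlinear}}\Big(\int F_g\,d\mu\Big)^2-c^2 .
\]
By weak mixing, the right side tends to $0$ in density as $h\to\infty$. The van der Corput lemma finishes the proof.
\end{proof}

Apply Lemma \ref{wm} to $\{e,g_1,\dots,g_k\}$ and the functions $1_A,1_{V_1},\dots,1_{V_k}$. The limit is $\mu(A)\prod_i\mu(V_i)>0$, so $\mu(X_0)=1$ by \eqref{gdelta}.

\subsection{Proof of Theorem \ref{main}(3) for abelian groups}\
\medskip

We treat the positive half of Theorem \ref{one} at the same time.

\begin{prop}\label{abelian}
Let $(X,\Z^d)$ be admissible and let $\mu$ be invariant. Assume that either
\begin{enumerate}
\item[(a)] every $T\neq e$ is ergodic, or
\item[(b)] $d=1$, $\mu$ is ergodic, and the set $\Pi$ of primes $p$ for which $e^{2\pi i/p}$ is an eigenvalue is finite.
\end{enumerate}
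Then $\mu(X_0)=1$ for every non-degenerate family.
\end{prop}

We need two lemmas.

\begin{lem}\label{pair}
Assume (a) or (b), and let $u\not\equiv e$ be a $\Gamma$-polynomial. There is a function $\omega$ with $\omega(t)\to0$ as $t\to0$ such that, for all measurable $0\le F\le1$,
\[
\Big\|\lim_{N\to\infty}\av F\circ u(n)\Big\|_\infty\le\omega(\|F\|_1),
\]
where the limit is taken in $L^2$.
\end{lem}

\begin{proof}
In case (a), the spectral measure of $F-\int F\,d\mu$ gives no mass to $\{\theta:v\cdot\theta\in\Q\}$ for any $v\in\Z^d\setminus\{0\}$. By Weyl's theorem the limit is $\int F\,d\mu$.

In case (b), write $u(n)=T^{P(n)}$. The rational Kronecker factor $\kappa:X\to K$ is a rotation on a quotient $K$ of $\Z_\Pi=\prod_{p\in\Pi}\Z_p$. By the spectral theorem and Weyl's theorem, the limit is
\[
\int_{\Z_\Pi}\tilde F\big(\kappa(x)+P(t)\big)\,dt,\qquad\tilde F=\mathbb E(F\mid K).
\]
Near each point of $\Z_p$ where $P'\ne0$, the map $P$ multiplies distances by a nonzero constant. So it sends the Haar measure of $\Z_p$ to an absolutely continuous measure. Since $\Pi$ is finite, the distribution of $P(t)$ in $K$ has a density $\rho\in L^1(K)$. Hence for every $R>0$ the limit is at most $R\|F\|_1+\int_{\rho>R}\rho$.
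\end{proof}

\begin{lem}\label{cont}
Let $\Z^d$ act by translations on a nilmanifold $Z=G/\Lambda$, with some element acting ergodically for the Haar measure $m_Z$. Let $u_1,\dots,u_k$ be $\Z^d$-polynomials and $F_1,\dots,F_k\in C(Z)$. Then the $L^2$-limit $\psi$ of $\av\prod_iF_i\circ u_i(n)$ agrees a.e.\ with a continuous function.
\end{lem}

\begin{proof}
Let $a\in G$ represent the ergodic element; it acts uniquely ergodically. Fix $z\in Z$. Apply Theorem \ref{equi} to the points
\[
(a^tz,u_1(n)a^tz,\dots,u_k(n)a^tz)\in Z^{k+1},\qquad(t,n)\in\Z^2,
\]
obtaining $H$, $y_s$ and $\lambda_s$. Average over rectangles that are much longer in $t$ than in $n$. For all $F\in C(Z)$ this gives
\[
\int F\psi\,dm_Z=\frac1q\sum_s\int F(z_0)\,\Xi\,d\lambda_s,\qquad\text{where }\Xi(z_0,\dots,z_k)=\prod_{i=1}^kF_i(z_i).
\]
Let $\pi$ be the projection to $z_0$, and let $H$ act on $Z$ through its first coordinate. The same computation with all $F_i=1$ gives $\pi_*\lambda_s\le q\,m_Z$. So the compact $H$-orbit $Z_s=\pi(Hy_s)$ has positive measure, and is therefore open. By uniqueness of the $H$-invariant measure, $\pi_*\lambda_s$ is the normalized restriction of $m_Z$ to $Z_s$.

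Write $\pi_*(\Xi\lambda_s)=\psi_s\,\pi_*\lambda_s$. For $h\in H$ we have
\[
\|\psi_s\circ h-\psi_s\|_{L^\infty(Z_s)}\le\|\Xi\circ h-\Xi\|_\infty ,
\]
which tends to $0$ as $h\to e$. So $\psi_s$ is an $L^\infty$-limit of its convolutions with continuous approximate identities on $H$. These are continuous on $Z_s$, because $H$ is transitive there. Finally, $\psi$ is a linear combination of the functions $\psi_s1_{Z_s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
Let $\mu(A)>0$ and let $V_1,\dots,V_k$ be non-empty and open. Put $g_0=e$, $F_0=1_A$ and $F_i=1_{V_i}$. We show by induction on $k$ that
\[
I_k=\lim_{N\to\infty}\av\int\prod_{i=0}^kF_i\circ g_i(n)\,d\mu>0,
\]
which suffices by \eqref{gdelta}. We have $I_0=\mu(A)$. Suppose that $c=I_{k-1}>0$. The family $u_i=g_ig_k^{-1}$, $0\le i<k$, is non-degenerate. Let
\[
\Dual(F_0,\dots,F_{k-1})=\lim_{N\to\infty}\av\prod_{i<k}F_i\circ u_i(n),
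\]
and abbreviate this function to $\Dual$. By invariance of $\mu$, we have $\int\Dual\,d\mu=c$ and $I_k=\int_{V_k}\Dual\,d\mu$.

By Theorem \ref{char}, $\Dual$ is unchanged if each $F_i$ is replaced by $\mathbb E(F_i\mid\mathcal Z)$. Approximate these conditional expectations in $L^1$ by functions $F_i'\circ\pi$, where $\pi:X\to Z$ is a measurable factor map onto a nilmanifold and $F_i':Z\to[0,1]$ is continuous. For numbers in $[0,1]$ we have $|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$. So Lemma \ref{pair} allows us to make
\[
\|\Dual-\Dual(F'_0\circ\pi,\dots,F'_{k-1}\circ\pi)\|_\infty<c/3 .
\]
By Lemma \ref{cont}, the second function is $\psi\circ\pi$ with $\psi\in C(Z)$. Since $\int\psi\,dm_Z>2c/3$, the open set $O=\{\psi>2c/3\}$ is not empty. Moreover $\Dual>c/3$ a.e.\ on $\pi^{-1}O$.

Take an ergodic element $T\neq e$. Then $(Z,T)$ is minimal and distal, so it is disjoint from $(X,T)$. The support of $(\mathrm{id},\pi)_*\mu$ is a closed invariant subset of $X\times Z$ with full projections, and hence equals $X\times Z$. Therefore
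\[
I_k\geq\tfrac c3\,\mu(V_k\cap\pi^{-1}O)>0. \qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{upper}}\
\medskip

Fix basic open sets $V_1,\dots,V_k$ and $h\in\Z$. Let $A$ be the set of $x\in\bigcap_ig_i(h)^{-1}V_i$ for which the averages in the statement tend to $0$. If $x\in A\cap\bigcap_i(\sigma_hg_i)(n)^{-1}A$, then $g_i(n+h)x\in V_i$ for all $i$. So dominated convergence gives
\[
\av\mu\Big(A\cap\bigcap_i(\sigma_hg_i)(n)^{-1}A\Big)\longrightarrow0 .
\]
The $\sigma_hg_i$ are $\Gamma$-polynomials, as one sees in a Malcev basis \cite{L94}. Hence $\mu(A)=0$ by Theorem \ref{rec}. As $h$ varies, the sets $\bigcap_ig_i(h)^{-1}V_i$ cover $X_0$, and the theorem follows. \qed

\section{Proof of Theorems \ref{converse} and \ref{one}}\label{negative}

\subsection{Polynomials modulo primes}\
\medskip

For a prime $p$, let $Q_p$ be the image of the matrix group $\Gamma$ under reduction modulo $p$. It is a finite $p$-group, on which $\Gamma$ acts by left multiplication. The group $\Gamma$ maps onto each finite product of distinct $Q_p$, since their orders are coprime. If $T\ne e$ and $g$ is a $\Gamma$-polynomial, then for large $p$ the element $T$ has order $p$ in $Q_p$, and $g$ is $p$-periodic in $Q_p$.

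Let $\Pi$ be an infinite set of primes. Call $g$ \emph{sparse along $\Pi$} if, for every $T\neq e$, there are $\theta<1$ and infinitely many $p\in\Pi$ such that the image of $g(\Z)$ in $Q_p$ has at most $\theta p$ elements in each coset $\langle T\rangle q$. For $\Gamma=\Z$, the polynomial $n^2$ is sparse along every infinite $\Pi$.

\begin{lem}\label{sparse}
Every nonlinear $\Gamma$-polynomial is sparse along the set of all primes.
\end{lem}

\begin{proof}
Let $\mathfrak t=\log T$, write $T^t=\exp(t\mathfrak t)$, and choose a nonzero entry $\mathfrak t_{ab}$ with $b-a$ minimal. For unitriangular $\gamma$ we have $(T^t\gamma)_{ab}=\gamma_{ab}+t\,\mathfrak t_{ab}$. So the polynomial map
\[
\tau(\gamma)=T^{-\gamma_{ab}/\mathfrak t_{ab}}\gamma
\]
satisfies $\tau(T^t\gamma)=\tau(\gamma)$. This identity can be reduced modulo all large primes.

Suppose that $\tau(g(n))$ is not constant. Then one of its entries is a polynomial of degree $d\ge1$. For large $p$, each coset contains $g(n)$ for at most $d$ residues $n$, and we are done.

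Otherwise $\tau(g(n))\equiv e$, so $g(n)=T^{P(n)}$ with $P\in\Q[n]$ and $P(0)=0$. Since $g$ is nonlinear, $d=\deg P\geq2$. Fix $n_0\in\Z$ with $P'(n_0)\ne0$. The non-constant polynomial $(P(n)-P(n_0))/(n-n_0)$ has a root modulo infinitely many primes $p$, by Schur's theorem. For large $p$ this root differs from $n_0$, so $P$ does not permute $\mathbb F_p$. By a theorem of Wan \cite{Wan}, a polynomial of degree $d\geq 1$ that does not permute $\mathbb F_p$ takes at most $p-(p-1)/d$ values. We may therefore take $\theta=1-1/(2d)$.
\end{proof}

\begin{lem}\label{transversal}
Let $g_1,\dots,g_j$ be sparse along $\Pi$. Let $T\ne e$, let $F\subset\Gamma$ be finite, and let $\varepsilon>0$. If $I$ is a long enough finite initial segment of $\Pi$, then there is $S\subset K_I=\prod_{p\in I}Q_p$ meeting every $T$-orbit such that
\[
\big|\{q\in K_I:\ g_s(n)q\in FS\text{ for some }s\le j,\ n\in\Z\}\big|<\varepsilon|K_I| .
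\]
\end{lem}

\begin{proof}
Form $S_p\subset Q_p$ by picking one point uniformly at random from each $T$-orbit, all choices being independent. Put $S=\prod_{p\in I}S_p$. By the Chinese remainder theorem, $S$ meets every $T$-orbit.

Fix $s\le j$, $\gamma\in F$ and $q\in K_I$, and put $C_p=\gamma^{-1}g_s(\Z)q_p$. Apply the sparseness of $g_s$ to $\gamma T\gamma^{-1}$. It gives $\theta\in(0,1)$ and infinitely many $p\in\Pi$, not depending on $q$, for which the $T$-orbits in $Q_p$ have size $p$, $|C_p|\le p$, and $C_p$ has at most $\theta p$ points in each $T$-orbit. Since $1-t\geq(1-\theta)^{t/\theta}$ on $[0,\theta]$, for these $p$ we get
\[
\mathbb P(C_p\cap S_p=\emptyset)=\prod_{\text{orbits }O}\Big(1-\frac{|C_p\cap O|}p\Big)\geq(1-\theta)^{1/\theta}.
\]
If $g_s(n)q\in\gamma S$ for some $n$, then $C_p$ meets $S_p$ for every $p\in I$. By independence, the probability of this event tends to $0$ as $I$ grows, uniformly in $q$. Now sum over $s$ and $\gamma$, and average over $q$.
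\end{proof}

Sparseness is unaffected by removing finitely many primes from $\Pi$. So the segment $I$ may begin at any prescribed element of $\Pi$.

\subsection{The construction}\
\medskip

Let $K=\prod_{p\in\Pi}Q_p$, with Haar measure $m_K$.

\begin{prop}\label{construct}
Let $(W,\Gamma)$ be admissible with $W$ zero-dimensional, and let $g_1,g_2,\dots$ be $\Gamma$-polynomials that are sparse along $\Pi$. There is an admissible extension $X\to W$ with the following properties.
\begin{enumerate}
\item For every $s$ and every invariant measure $\mu$ on $X$, the set of $x$ for which $g_s(\Z)x$ is dense is $\mu$-null.
\item If $\rho$ is an invariant measure on $W\times K$ with second marginal $m_K$, then there is an equivariant Borel map $\Phi:W\times K\to X$, defined $\rho$-a.e., that commutes with the projections to $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ act on $\Omega=W\times K^\Gamma$ by $\gamma(w,\xi)=(\gamma w,\xi(\,\cdot\,\gamma))$. We shall construct continuous maps $\varphi_j:W\times K\to K$, starting from $\varphi_0(w,y)=y$. Each defines an equivariant map and a closed invariant set
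\[
\Phi_j(w,y)=\big(w,(\varphi_j(\gamma w,\gamma y))_{\gamma\in\Gamma}\big),\qquad\Omega_j=\Phi_j(W\times K).
\]
We shall also cut $\Pi$ into consecutive non-empty finite segments $I_1,I_2,\dots$. Put $K_j=K_{I_j}$. We write $y=(y_1,y_2,\dots)$ with $y_j\in K_j$, and use the notations $y_{<j}$, $K_{\le j}$ and so on in the obvious way. The maps will satisfy:
\begin{enumerate}
\item[(P1)] $\varphi_j(w,y)_i=y_i$ for $i\geq j$, and $\varphi_j(w,y)_{<j}$ depends only on $w$ and $y_{\le j}$.
\end{enumerate}

Along the way we construct increasing finite sets $\Lambda_j\subset\Gamma$, with $\Lambda_0=\{e\}$, and increasing equivalence relations $E_j$ on $W$, with $E_0$ the equality relation. Each $E_j$ is \emph{tame}. By this we mean that all the sets $\{w:\gamma w\mathrel{E_j}w\}$ are clopen, and that there is a finite set $\Delta_j\subset\Gamma$ such that the class of each $w$ lies in $\Delta_jw$.

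Fix a sequence $T_{(1)},T_{(2)},\dots$ in which every nontrivial element of $\Gamma$ occurs infinitely often. We describe stage $j$. Write $T=T_{(j)}$, $\Delta=\Delta_{j-1}$ and $\Lambda=\Lambda_{j-1}$, and let $[\,\cdot\,]$ denote saturation under $E_{j-1}$.

\medskip
\noindent\textbf{Step 1: the patterns.}
Choose a finite set $F\ni e$ and a finite clopen partition $\U_j$ of $\Omega$ whose atoms are defined by conditions on $w$ and on $\xi(\gamma)_{<j}$, $\gamma\in F$. We require that $\U_j$ refine $\U_{j-1}$, and that the sets \emph{marked} in Step 5 of stage $j-1$ be unions of atoms. By enumerating the clopen subsets of $\Omega$, we also arrange that each of them is a union of atoms of $\U_j$ for all large $j$.

Let $U_1,\dots,U_N$ be the atoms that meet $\Omega_{j-1}$. By (P1) there are non-empty clopen sets $P_t\subset W$ and points $a_t\in K_{<j}$ such that
\begin{equation}\label{pattern}
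w\in P_t,\ \ y_{<j}=a_t\quad\Longrightarrow\quad\Phi_{j-1}(w,y)\in U_t .
\end{equation}

\medskip
\noindent\textbf{Step 2: the sparse set.}
Put $F'=\Delta F$. By Lemma \ref{transversal}, choose $I_j$ and a set $S\subset K_j$ meeting every $T$-orbit such that, with $R_j=F'S$, the set
\[
A_j=\{q\in K_j:g_s(n)q\in R_j\text{ for some }s\le j,\ n\in\Z\}
\]
has fewer than $2^{-j}|K_j|$ elements. Note that $R_j\subset A_j$.

\medskip
\noindent\textbf{Step 3: tiles and patches.}
All nonzero powers of $T$ are minimal on $W$. Hence there is $L$ such that, for all $w\in W$, $q\in K_j$ and $t$, some $i\in[0,L)$ satisfies
\begin{equation}\label{slot}
T^iw\in P_t,\qquad T^iq\in S .
\end{equation}
Put $F''=\Lambda\Lambda^{-1}F'$. Choose $L'>L$ such that $F''T^i\cap F''T^{i'}=\emptyset$ whenever $|i-i'|>L'-L$. Let $i_t(w,q)$ be the least $i\in[tL',tL'+L)$ satisfying \eqref{slot}. This is a locally constant function, and the sets $F''T^{i_t(w,q)}$, $1\le t\le N$, are pairwise disjoint.

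Put $\Theta=\{T^i:0\le i<(N+1)L'\}$ and $H=\Delta F''\Theta$. The action is free and $W$ has no isolated points. So there is a non-empty clopen set $M\subset W$ such that the sets $\gamma M$, $\gamma\in H$, are pairwise disjoint, and $P_t\not\subset F^{-1}HM$ for all $t$.

For $w\in M$, the \emph{tile} at $w$ is $[F''\Theta w]\subset Hw$. Distinct tiles are disjoint. Let $E_j$ be obtained from $E_{j-1}$ by making each tile a single class. It is tame. For $w\in M$ and $y\in K$, the \emph{$t$-th patch} at $(w,y)$ is
\[
[FT^{i_t}w]\subset F'T^{i_t}w,\qquad i_t=i_t(w,y_j).
\]
These $N$ patches are disjoint subsets of the tile at $w$.

\medskip
\noindent\textbf{Step 4: the new map.}
For $w\in M$, $y\in K$ and $\gamma w$ in the $t$-th patch at $(w,y)$, define
\[
\varphi_j(\gamma w,\gamma y)=\varphi_{j-1}(\gamma w,\gamma y^{(t)}),\qquad y^{(t)}=(T^{-i_t}a_t,\,y_{\geq j}).
\]
At all other points put $\varphi_j=\varphi_{j-1}$. The pair $(\gamma,w)\in H\times M$ is determined by $\gamma w$, so $\varphi_j$ is well defined. The cases are clopen, so it is continuous, and (P1) holds. By \eqref{pattern} and \eqref{slot} we have:
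\begin{enumerate}
\item[(P2)] If $\varphi_j(w,y)\neq\varphi_{j-1}(w,y)$, then $w\in F'\Theta M$ and $y_j\in R_j$.
\item[(P3)] If $w\in M$, then $T^{i_t(w,y_j)}\Phi_j(w,y)\in U_t$ for all $y$ and $t$.
\end{enumerate}

\medskip
\noindent\textbf{Step 5: data for later stages.}
Choose $\Psi_j\subset\Gamma$ that maps bijectively onto $K_{\le j}$, and put
\[
\Lambda_j=\Lambda_{j-1}\cup\{g_s(n)\psi:\ s\le j,\ |n|\le j,\ \psi\in\Psi_j\}.
\]
Mark the set $V_j=\{(w,\xi):\xi(e)_j\in R_j\}$. It meets $\Omega_j$ by (P1).

Next fix $t$ and some $q\in K_j$. Choose a non-empty clopen set $M'\subset M$ on which $i_t(\cdot,q)$ has a constant value $i$, and put $P_t'=P_t\setminus F^{-1}HM$. By Lemma \ref{hy}, the set $N_T(T^iM',P'_t)$ contains two consecutive integers $n_t$ and $n_t+1$. Let $n$ be either of them. Take $w\in M'$ with $T^{i+n}w\in P_t'$, and take $y$ with $y_j=q$ and $y_{<j}=T^{-i-n}a_t$. Then $x=T^i\Phi_j(w,y)$ lies in $U_t$ by (P3), and $T^nx$ lies in $U_t$ by (P2) and \eqref{pattern}. So the sets
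\begin{equation}\label{marked}
U_t\cap T^{-n_t}U_t\qquad\text{and}\qquad U_t\cap T^{-n_t-1}U_t
\end{equation}
meet $\Omega_j$. Mark them for all $t$. This ends stage $j$.

\medskip
We now define
\[
X=\bigcap_{j}\ \overline{\bigcup_{J\geq j}\Omega_J}.
\]
This is a non-empty closed invariant set, and it projects onto $W$.

\medskip
\noindent\textbf{Claim 1.} \emph{Let $J\geq j$, let $(w,y)\in W\times K$, and let $C\subset\Gamma w$ be an $E_j$-class. There is $y'\in K$ such that $\varphi_J(\gamma w,\gamma y)=\varphi_j(\gamma w,\gamma y')$ whenever $\gamma w\in C$.}

\smallskip
The patches of stage $J>j$ are $E_{J-1}$-saturated, and hence $E_j$-saturated. So among the patches along the orbit of $(w,y)$, either one contains $C$ or none meets $C$. In both cases there is a single $\tilde y$ with $\varphi_J(\gamma w,\gamma y)=\varphi_{J-1}(\gamma w,\gamma\tilde y)$ for all $\gamma w\in C$. Induction on $J$ proves the claim.

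\medskip
\noindent\textbf{Claim 2.} \emph{$(X,\Gamma)$ is admissible, and each $V_r$ meets $X$.}

\smallskip
Consider the objects of stage $j$, and let $J\geq j$. The $T$-orbit of each point of $W$ enters $M$ within a bounded time. If $w\in M$, then by Claim 1 the point $\Phi_J(w,y)$ agrees with some $\Phi_j(w,y')$ on the coordinates in $F\Theta$. By (P3), the $T$-orbit of each point of $\Omega_J$ therefore enters every $U_t$ within a time bounded independently of $J$. Since the $U_t$ are clopen, this also holds for the points of $X$. We have proved:
\begin{enumerate}
\item[($*$)] If a union of atoms of $\U_j$ meets $\Omega_{j-1}$, then it meets $\Omega_J$ for all $J\geq j$, and it meets the $T_{(j)}$-orbit of every point of $X$.
\end{enumerate}
In particular, all marked sets meet $X$.

Let $T\ne e$, and let $U$ be a clopen set meeting $X$. Then $U$ meets $\Omega_J$ for infinitely many $J$, and so for all large $J$ by ($*$). Take a large $j$ with $T_{(j)}=T$. Then ($*$) shows that every $T$-orbit in $X$ meets $U$. Thus $(X,T)$ is minimal.

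Moreover, $U$ contains one of the atoms $U_t$ of this stage. By \eqref{marked}, the set $N_T(U\cap X,U\cap X)$ contains two consecutive integers $n,n+1$. Suppose that $T$ has a continuous eigenfunction of modulus one with eigenvalue $\zeta$. Choose $U$ so that the eigenfunction varies by less than $\varepsilon$ on $U\cap X$. Then $|\zeta^n-1|<\varepsilon$ and $|\zeta^{n+1}-1|<\varepsilon$, so $|\zeta-1|<2\varepsilon$. Hence $\zeta=1$, and $(X,T)$ is weakly mixing.

\medskip
\noindent\textbf{Claim 3.} \emph{Let $J\geq j$ and $(w,y)\in W\times K$. There are $y',y''\in K$ such that}
\[
\varphi_J(\lambda w,\lambda y)\in\{\varphi_j(\lambda w,\lambda y'),\ \varphi_j(\lambda w,\lambda y'')\}\quad\text{\emph{for all} }\lambda\in\Lambda_j .
\]

Call a stage $l\in(j,J]$ \emph{relevant} if $\Lambda_jw$ meets the set $F'\Theta M$ of that stage. If no stage is relevant, then (P2) allows us to take $y'=y''=y$.

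Otherwise let $l$ be the first relevant stage, and use its notation. We have $\Lambda_j\subset\Lambda_{l-1}$. So if $\Lambda_jw$ meets $F'T^iw_0$, where $w_0\in M$ and $T^i\in\Theta$, then $\Lambda_jw\subset F''T^iw_0$. It follows that $\Lambda_jw$ lies in one tile of stage $l$, and that it meets at most one of the $N$ patches in that tile, whatever the $K$-coordinate is.

By Claim 1 there is $y'$ with $\varphi_J(\lambda w,\lambda y)=\varphi_l(\lambda w,\lambda y')$ for all $\lambda\in\Lambda_j$. By Step 4, there is a single $y''$ such that each of these values equals $\varphi_{l-1}(\lambda w,\lambda y')$ or $\varphi_{l-1}(\lambda w,\lambda y'')$. No stage in $(j,l)$ is relevant, so by (P2) we may replace $\varphi_{l-1}$ by $\varphi_j$.

\medskip
\noindent\textbf{Proof of (1).}
Fix $s\le r\le j$ and consider the clopen set $O=\bigcup_{|n|\le j}g_s(n)^{-1}V_r$. Let $x=\Phi_J(w,y)$ with $J\geq j$, and take $y',y''$ from Claim 3.

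Suppose that $\psi\in\Psi_j$ and $\psi x\in O$. Then $\varphi_j(\lambda w,\lambda\bar y)_r\in R_r$ for some $\lambda=g_s(n)\psi\in\Lambda_j$ and some $\bar y\in\{y',y''\}$. By (P1) and (P2), we have $\lambda\bar y_i\in R_i$ for some $i\in[r,j]$. Hence $\psi\bar y_i\in A_i$. As $\psi$ runs through $\Psi_j$, the point $\psi\bar y_{\le j}$ runs once through $K_{\le j}$. Therefore
\[
\frac1{|\Psi_j|}\sum_{\psi\in\Psi_j}1_O(\psi x)\le2\sum_{i\geq r}2^{-i}=2^{2-r}.
\]
The left side is continuous in $x$, so the inequality holds on all of $X$. Integrating gives $\mu(O)\le2^{2-r}$ for every invariant measure $\mu$ on $X$. Letting $j\to\infty$, we get
\[
\mu\Big(\bigcup_{n\in\Z}g_s(n)^{-1}V_r\Big)\le2^{2-r}\qquad(r\geq s).
\]
Each $V_r\cap X$ is non-empty and open in $X$. So a point $x$ with $g_s(\Z)x$ dense belongs to all of these unions, and (1) follows.

\medskip
\noindent\textbf{Proof of (2).}
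By (P2), the maps $\varphi_j$ and $\varphi_{j-1}$ differ on a set of $\rho$-measure at most $2^{-j}$. By the Borel--Cantelli lemma and the invariance of $\rho$, the limit $\Phi=\lim_j\Phi_j$ exists $\rho$-a.e. It takes values in $X$ and has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}\
\medskip

We first reduce to the case where $W$ is zero-dimensional. Take a countable base $\{O_i\}$ of $W$. Let $W_0$ be the complement of the union of all translates of the boundaries $\partial O_i$; it is an invariant dense $G_\delta$ set. Let $W'$ be the closure of
\[
\big\{\big(w,(1_{O_i}(\gamma w))_{i,\gamma}\big):w\in W_0\big\}\subset W\times\{0,1\}^{\N\times\Gamma}.
\]
The symbolic coordinates separate the points of $W'$, so $W'$ is zero-dimensional. The factor map $W'\to W$ is one-to-one over $W_0$, and the preimage of $W_0$ is dense. Hence every non-empty open subset of $W'$ contains the preimage of a non-empty open subset of $W$. It follows that $W'$ is admissible.

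There are countably many nonlinear $\Gamma$-polynomials, and by Lemma \ref{sparse} they are all sparse along the set of all primes. Apply Proposition \ref{construct} to $W'$. \qed

\subsection{Proof of Theorem \ref{one}}\
\medskip

Proposition \ref{abelian}(b) shows that (1) implies (2), and clearly (2) implies (3).

Suppose that (1) fails, and let $\Pi$ be the infinite set of primes $p$ for which $e^{2\pi i/p}$ is an eigenvalue. By Lehrer's theorem \cite{Leh}, the system has a minimal topologically mixing model $(W,\nu,T)$. We may assume that $W$ is zero-dimensional. Indeed, if the sets $O_i$ above are chosen with $\nu$-null boundaries, then $W'\to W$ is an isomorphism of measure preserving systems.

The eigenfunctions define an equivariant measurable map $\kappa:W\to K=\prod_{p\in\Pi}\Z/p\Z$. The rotation on $K$ is uniquely ergodic, so $\kappa_*\nu=m_K$. Apply Proposition \ref{construct} with $g_s(n)=T^{n^2}$ for all $s$ and with $\rho=(\mathrm{id},\kappa)_*\nu$, and put $\mu=\Phi_*\rho$. The map $w\mapsto\Phi(w,\kappa(w))$ and the projection $X\to W$ are mutually inverse almost everywhere. So $(X,\mu,T)$ is a minimal weakly mixing model of the given system. In this model, $\{T^{n^2}x:n\in\Z\}$ fails to be dense for $\mu$-a.e.\ $x$. Thus (3) fails. \qed

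\begin{thebibliography}{99}

\bibitem{Al} A. \'Alvarez, \emph{A saturation theorem for distinct-degree polynomials and an application to joint transitivity}, arXiv:2608.26570.

\bibitem{B87} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{BL96} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{BF} A. Bernshteyn and J. Frisch, \emph{Flows with minimal subdynamics}, arXiv:2509.03139.

\bibitem{DKS} S. Donoso, A. Koutsogiannis and W. Sun, \emph{Joint transitivity for linear iterates}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{FK} N. Frantzikinakis and B. Kra, \emph{Convergence of multiple ergodic averages for some commuting transformations}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 799--809.

\bibitem{F67} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

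\bibitem{G94} E. Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. \textbf{64} (1994), 241--262.

\bibitem{G26} E. Glasner, \emph{On jointly transitive commuting minimal homeomorphisms}, arXiv:2607.05161.

\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, \emph{Topological characteristic factors and nilsystems}, J. Eur. Math. Soc. \textbf{27} (2025); arXiv:2006.12385.

\bibitem{GW} E. Glasner and B. Weiss, \emph{On the interplay between measurable and topological dynamics}, Handbook of Dynamical Systems, Vol. 1B, Elsevier, 2006, 597--648.

\bibitem{GKLMRR} D. Glasscock, A. Koutsogiannis, A. N. Le, J. Moreira, F. K. Richter and D. Robertson, \emph{A structure theorem for polynomial return-time sets in minimal systems}, arXiv:2511.02080.

\bibitem{HK1} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. \textbf{161} (2005), 397--488.

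\bibitem{HK2} B. Host and B. Kra, \emph{Convergence of polynomial ergodic averages}, Israel J. Math. \textbf{149} (2005), 1--19.

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. \textbf{224} (2010), 103--129.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{Topological correspondence of multiple ergodic averages of nilpotent group actions}, J. Anal. Math. \textbf{138} (2019), 687--715; arXiv:1604.07113.

\bibitem{HY02} W. Huang and X. Ye, \emph{An explicit scattering, non-weakly mixing example and weak disjointness}, Nonlinearity \textbf{15} (2002), 849--862.

\bibitem{HY05} W. Huang and X. Ye, \emph{Dynamical systems disjoint from any minimal system}, Trans. Amer. Math. Soc. \textbf{357} (2005), 669--694.

\bibitem{J} M. C. R. Johnson, \emph{Convergence of polynomial ergodic averages of several variables for some commuting transformations}, Illinois J. Math. \textbf{53} (2009), 865--882; arXiv:0906.3266.

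\bibitem{KM} M. I. Kargapolov and Ju. I. Merzljakov, \emph{Fundamentals of the Theory of Groups}, Graduate Texts in Mathematics 62, Springer, 1979.

\bibitem{KLOY} D. Kwietniak, J. Li, P. Oprocha and X. Ye, \emph{Multi-recurrence and van der Waerden systems}, Sci. China Math. \textbf{60} (2017), 59--82.

\bibitem{Leh} E. Lehrer, \emph{Topological mixing and uniquely ergodic systems}, Israel J. Math. \textbf{57} (1987), 239--255.

\bibitem{L94} A. Leibman, \emph{Multiple recurrence theorem for nilpotent group actions}, Geom. Funct. Anal. \textbf{4} (1994), 648--659.

\bibitem{L98} A. Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. \textbf{8} (1998), 853--931.

\bibitem{L05a} A. Leibman, \emph{Convergence of multiple ergodic averages along polynomials of several variables}, Israel J. Math. \textbf{146} (2005), 303--315.

\bibitem{L05b} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 215--225.

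\bibitem{Pav} R. Pavlov, \emph{Some counterexamples in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1291--1322.

\bibitem{Qiu} J. Qiu, \emph{Polynomial orbits in totally minimal systems}, Adv. Math. \textbf{432} (2023).

\bibitem{Wan} D. Wan, \emph{A $p$-adic lifting lemma and its applications to permutation polynomials}, Finite Fields, Coding Theory, and Advances in Communications and Computing, Lecture Notes in Pure and Appl. Math. 141, Dekker, 1993, 209--216.

\bibitem{ZZ} R. Zhang and J. Zhao, \emph{Topological multiple recurrence of weakly mixing minimal systems for generalized polynomials}, Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021); arXiv:2101.06959.

\end{thebibliography}

\end{document}
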